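# An elementary classification of the minimal noncyclotomic integer symmetric matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKee and Smyth found all integer symmetric matrices that are minimal subject to having spectral radius greater than 2. Their proof uses the classification of cyclotomic matrices, a structure theory for the infinite families in that classification, and a computer search. We give a proof that needs none of these. Its only tools are positive semidefiniteness and small determinants, and every step can be checked by hand.

## 1. Statement of results

An integer symmetric matrix $A$ with $n$ rows is *cyclotomic* if its eigenvalues lie in $[-2,2]$. It is *minimal noncyclotomic* if it is not cyclotomic but all its proper principal submatrices are. Its *Mahler measure* is that of the polynomial $z^n\det((z+1/z)I-A)$. By interlacing, a noncyclotomic matrix contains a minimal one whose spectral radius and Mahler measure are no larger. We give a new proof of the following result.

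**Theorem 1** (McKee and Smyth [7]). *An integer symmetric matrix is minimal noncyclotomic if and only if it is equivalent to a matrix in Section 5. That section lists four infinite families and 125 further, pairwise inequivalent, matrices.*

**Corollary 2.** *An integer symmetric matrix is cyclotomic if all its principal submatrices with at most ten rows are cyclotomic.*

By evaluating the Mahler measures in this list, McKee and Smyth showed that every noncyclotomic integer symmetric matrix has Mahler measure at least Lehmer's number $1.17628\ldots$. For ordinary graphs, Theorem 1 is due to Cvetković, Doob and Gutman [2]. The book [8] gives the background.

The proof in [7] starts from the classification of cyclotomic matrices in [6]. It uses "profiles" of subgraphs to reduce to a finite problem. This is then solved by a computer search through graphs with up to 15 vertices, followed by a further search above the largest sporadic cyclotomic graph. The extensions to Hermitian matrices by Taylor [10] and by Greaves and Taylor [3] follow the same plan. The related work of Wang, Dong, Hou and Li [11] on signed graphs analyses cycles and attached paths, as we do in §4.6, but it too draws on [6] and on computation.

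We use minimality directly instead. A minimal noncyclotomic matrix cannot have both $2$ and $-2$ as eigenvalues, and a principal submatrix that has both must omit exactly one row. So we can stop as soon as we meet such a submatrix, and the large cyclotomic graphs never arise. What remains is a case analysis of short cycles and trees.

The catalogue itself is McKee and Smyth's, but no result of [6] or [7] is assumed. The semidefiniteness argument of Section 3 is familiar from hyperbolic Coxeter graphs [4, §§6.8–6.9]; compare also the work on minimal graphs with least eigenvalue below $-2$ in [1, 5]. Charged signed graphs, and the use of $A^2$ to bound degrees, come from [6].

## 2. Some definitions

Matrices $A$ and $B$ are *equivalent* if $B=\pm U^TAU$ for a signed permutation matrix $U$.

A *graph* is a symmetric matrix $A$ with entries in $\{0,\pm1\}$. Distinct vertices $u,v$ with $A_{uv}\ne0$ are joined by an edge of sign $A_{uv}$. The *charge* of $v$ is $c_v=A_{vv}$, written +, 0 or −. A vertex of charge 0 is *neutral*, and any other is *charged*. The *degree* of $v$ is $(A^2)_{vv}$, which is the number of its neighbours plus $|c_v|$. A *leaf* is a vertex with one neighbour. Subgraphs are induced, and containment is understood up to equivalence.

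The sign of a cycle is the product of the signs of its edges. *Switching* a vertex negates its edges. This preserves charges and signs of cycles, and it allows us to make the edges of any forest positive. Passing from $G$ to $-G$ negates the charges and the signs of odd cycles. A *quadrilateral* is a 4-cycle, possibly with chords. A *hole* is a chordless cycle of length at least 4, and a *square* is a hole of length 4.

We describe graphs by words in +, 0, −. The letter x stands for an arbitrary charge, and 0ᵏ for $k$ zeros. In the following notation all edges are positive.

- P(w), C(w) and K(w) are the path, cycle and complete graph with charges w.
- D(ab; cd) consists of two triangles with a common edge. That edge has charges a, b, and the other two vertices have charges c, d.
- B(w; c) is the four-vertex path P(w), with a vertex of charge c joined to its two middle vertices.
- c[X, Y, …] is a vertex of charge c carrying branches X, Y, …. A branch that is a word is a path, read outwards, and its last vertex may carry further branches in brackets. The branch ⟨ab⟩ is a pair of adjacent vertices, both joined to the vertex that carries it.

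For example, 0[⟨0−⟩, 0+] is a triangle with charges 0, 0, −, with a two-vertex path hanging from a neutral corner.

A *spider* is a tree 0[X, Y, Z] whose three *legs* are paths, charged at most at their outer ends. The neutral spider whose legs have $a,b,c$ vertices is $T_{a,b,c}$. A *double fork* is a neutral path with at least two vertices, with two leaves attached at each end.

We use the following trees of Smith [9], each of which has a positive eigenvector for the eigenvalue 2. We call its entries *weights*. A neutral double fork has weight 1 on its leaves and 2 elsewhere. In $T_{2,2,2}$, $T_{1,3,3}$ and $T_{1,2,5}$ the centre has weight 3, 4 and 6 respectively. The weights decrease linearly along each leg, reaching zero one step beyond its end. These trees are cyclotomic and, being neutral and bipartite, also have the eigenvalue $-2$.

The *ladder* $L_k$ has matrix $\begin{pmatrix}P&I\\ I&-P\end{pmatrix}$, where $P$ is the matrix of a neutral path with $k$ vertices. Its *rails* are $u_1\cdots u_k$ and $v_1\cdots v_k$, and its squares are negative. A *tail* is a path hanging from one of its four corners. We write $Q(a,b,c,d)$ for $L_2$ with neutral tails of $a,b,c,d$ vertices, in cyclic order.

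Put $\Delta(G)=\det(2I-A)$. If $G$ is formed by joining $u\in X$ to $v\in Y$ with one edge, then
$$\Delta(G)=\Delta(X)\Delta(Y)-\Delta(X-u)\Delta(Y-v).$$
In particular, eliminating a neutral tail with $a$ vertices contributes a factor $a+1$ and subtracts $a/(a+1)$ from the diagonal entry at its corner. Also
$$\Delta(\mathrm K(\mathrm w))=\prod_v(3-c_v)\cdot\Bigl(1-\sum_v\frac1{3-c_v}\Bigr).\tag{1}$$
Finally, the matrix of a negative square, with its diagonal replaced by $d_1,\dots,d_4$, has determinant
$$\tfrac12(d_1d_2-2)(d_3d_4-2)+\tfrac12(d_2d_3-2)(d_4d_1-2).\tag{2}$$

## 3. Remarks concerning the eigenvalues ±2

An eigenvector of a subgraph *extends* if, padded with zeros, it is an eigenvector of the whole graph. Call a graph *tight* if both $2$ and $-2$ are eigenvalues. If $A^2\xi=4\xi$ and $A\xi$ is not a multiple of $\xi$, then the vectors $A\xi\pm2\xi$ show that the graph is tight.

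**Lemma 3.** *In a cyclotomic graph, every eigenvector of a subgraph for $2$ or $-2$ extends. If $\|A\xi\|\ge2\|\xi\|$, then equality holds and $A^2\xi=4\xi$. In particular all degrees are at most 4, and the row of a vertex of degree 4 is orthogonal to every other row.*

*Proof.* The matrices $2I-A$, $2I+A$ and $4I-A^2$ are positive semidefinite. For any such matrix $M$, the inequality $\xi^TM\xi\le0$ forces $M\xi=0$. ∎

A minimal noncyclotomic matrix is clearly connected.

**Lemma 4.** *Let $G$ be a minimal noncyclotomic graph with $n$ vertices.*

*(a) Every eigenvector for $2$ or $-2$ of a subgraph with at most $n-2$ vertices extends.*

*(b) Suppose that $G$ has an eigenvalue $\lambda>2$. Then $\Delta(G)<0$. Any subgraph with the eigenvalue 2 has exactly $n-1$ vertices, and its eigenvectors for 2 do not extend.*

*(c) One of $\Delta(G)$, $\Delta(-G)$ is negative. So $G$ is not tight. Every tight subgraph has exactly $n-1$ vertices.*

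*(d) There is no negative square $psrt$ in which $s$ and $t$ are neutral, have no other neighbours, and together separate $p$ from $r$.*

*Proof.* For (a), add any one vertex to the subgraph and apply Lemma 3.

For (b), the form $f(\xi)=\xi^T(2I-A)\xi$ is nonnegative on vectors with a zero coordinate. So an eigenvector $\xi$ for $\lambda$ has no zero coordinate. Suppose that $\eta\perp\xi$ is an eigenvector with eigenvalue at least 2. Then $f(\xi-\tau\eta)<0$ for all real $\tau$, although some $\tau$ makes a coordinate vanish. Hence all the other eigenvalues are less than 2, and $\Delta(G)<0$. The rest of (b) follows from (a). Part (c) is (b) applied to $G$ or $-G$.

For (d), make $ps$ and $pt$ positive, and write $e_v$ for the standard basis vectors. The span of $e_s+e_t$ and the vertices on the side of $p$ is invariant under $A$. So is the complementary span of $e_s-e_t$ and the vertices on the side of $r$. Thus every eigenvalue has an eigenvector with a zero coordinate, which we have just seen to be false. ∎

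## 4. Proof of Theorem 1

### 4.1. An entry with modulus at least 2

Let $A$ be minimal noncyclotomic, with $n$ rows. The case $n=1$ gives the first family of §5.1.

If $n=2$, we may take $A=\begin{pmatrix}b&a\\a&c\end{pmatrix}$ with $a\ge1$ and $2\ge b\ge|c|$. If $a^2+b^2>4$, the first row has length greater than 2, so the matrix is noncyclotomic. Otherwise its absolute row sums are at most 2, so it is cyclotomic. This gives exactly the other three families.

Let $n\ge3$. By the last paragraph and connectedness, an entry of modulus at least 2 must be an off-diagonal $\pm2$ whose two diagonal entries vanish. Adding a third vertex adjacent to this pair produces a row of length greater than 2. So $n=3$, and up to equivalence
$$A=\begin{pmatrix}0&2&a\\2&0&b\\a&b&c\end{pmatrix},\qquad 2\ge a\ge b\ge0,\quad a\ge1,\quad |c|\le1.\tag{3}$$
Here $c=0$ if $a=2$, and we may take $c\ge0$ if $b=0$. These are the eight matrices of §5.2, and all are minimal. They are distinguished by the moduli of their entries and the sign of $abc$.

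### 4.2. Graphs: paths, cycles and spiders

Call a graph *listed* if it is equivalent to one in Table 1. The determinants given there show that listed graphs are noncyclotomic.

**Until the end of §4.6, $G$ is a minimal noncyclotomic graph with $n$ vertices that is not listed.** It therefore contains no listed graph. We shall reach a contradiction.

**Lemma 5.** *(a) A positive triangle in $G$ has charges 000, 00−, 0−−, −−− or +−−. A negative triangle has the negatives of these. Adjacent vertices with the same nonzero charge have the same other neighbours.*

*(b) A chordless path in $G$ with a charged interior vertex is, up to reversal and negation, one of the following.*

| Vertices | Charges |
|---|---|
| 3 | 0+0, 0+−, −+− |
| 4 | 0+−0, 0+−+, 00+−, −0+−, +−+− |
| 5 | 0+−0+, +−0+−, +−+−+ |

*(c) A spider in $G$ with a charged vertex is* 0[0, 0, X], 0[+, −, 0] *or* 0[+, −, 00]. *A neutral spider is $T_{1,1,k}$ or a subgraph of $T_{2,2,2}$, $T_{1,3,3}$ or $T_{1,2,5}$.*

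*Proof.* (a) The other five positive triangles are listed, as is P(++x).

(b) The first row holds because P(++x) is listed. Any longer word with an interior charge arises from a shorter one by adding a letter at one end. Doing this, and discarding words that contain a listed path, gives the second row, then the third, and then nothing.

(c) The neutral case holds because $T_{2,2,3}$, $T_{1,3,4}$ and $T_{1,2,6}$ are listed.

Suppose that some leg is a single charged vertex, say +. No two legs begin with the same nonzero charge, since 0[+, +, x] is listed. If both other legs begin with 0, they are single vertices, since 0[+, 0, 0x] is listed. Otherwise one of them is −. The third is then 0 or 00, since 0[+, −, 0+], 0[+, −, 00+] and 0[+, −, 000] are listed.

Suppose instead that all legs begin with 0, that one has a charged end, and that a second has at least two vertices. The second cannot begin with 00, because 0[0, 00, 0ᵏ+] is listed for $k\le5$ and contains $T_{1,2,6}$ for $k\ge6$. So it is 0±, and by symmetry so is the first. But 0[0, 0+, 0±] is listed. ∎

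**Lemma 6.** *$G$ is not a path, a spider or a cycle.*

*Proof.* We use Lemma 4(c). Paths without interior charges, and neutral cycles, have absolute row sums at most 2. For the eleven paths of Lemma 5(b), the pairs $(\Delta(G),\Delta(-G))$ are
$$(0,8),(1,3),(3,1);\quad(1,1),(0,4),(0,4),(1,1),(1,1);\quad(0,0),(0,0),(0,0).$$
The spider 0[0, 0, X] has $\Delta=0$, 4 or 8. The spiders 0[+, −, 0] and 0[+, −, 00] have $\Delta=1$ and $0$. The same holds for their negatives, and the remaining spiders lie in Smith's trees.

A positive triangle in Lemma 5(a) has $\Delta\ge0$ by (1), and its matrix $2I+A$ is the all-ones matrix plus a nonnegative diagonal matrix. In a square, no two adjacent vertices have the same nonzero charge. So a positive square with a charge is listed, while a negative square has $\Delta(\pm G)\ge0$ by (2).

For a longer cycle with a charge, apply Lemma 5(b) to the paths obtained by deleting one vertex. Up to symmetry and negation, the charges must be +−000, +−+−0, +−+00, +−+−+− or +−0+−0. The positive cycles with these charges are listed. The first two negative ones are equivalent to the positive ones, and the last three have $\Delta(\pm G)=0$. ∎

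### 4.3. Graphs: degrees and quadrilaterals

**Lemma 7.** *Every degree in $G$ is at most 4, and every quadrilateral is negative.*

*Proof.* Suppose that $v$ has degree at least 5. By Lemma 3, $G$ consists of $v$ and $k=5-|c_v|$ neighbours. Take $c_v\le0$ and the edges at $v$ positive. For distinct neighbours $u,w$, Lemma 3 in $G-u$ gives $(A^2)_{vw}=A_{uw}$. So $A_{uw}$ does not depend on $u$, and by symmetry it is a constant $t$. The same equation now reads $c_w=-c_v-(k-2)t$. Hence $G$ is 0[0, 0, 0, 0, 0], −[+, +, +, +] or K(−−−−−), all of which are listed.

Now let $1234$ be a quadrilateral with positive edges, and put $s=A_{13}$ and $t=A_{24}$. If the subgraph $H$ on these vertices is cyclotomic, then Lemma 3 applied to $e_1+e_3$ and $e_2+e_4$ gives
$$c_1=c_3=-s,\qquad c_2=c_4=-t.\tag{4}$$
Whenever (4) holds, $H$ is tight, with eigenvectors $(1,1,1,1)$ and $(1,-1,1,-1)$.

*Suppose that $n=4$.* Then (4) fails. As $G$ is not a cycle, we may take $s=1$. We apply Lemma 5(a).

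- If $t=1$, then $G$ is one of the five listed graphs K(w) with four vertices.
- If $t=0$, then neither 2 nor 4 shares a nonzero charge with 1 or 3. The edge 13 therefore has charges 00, 0− or −−, and $G$ is one of the six listed graphs D(ab; cd).
- If $t=-1$ and $G$ is neutral, it is listed. Otherwise we may suppose that vertex 1 is charged. The triangles on 13 are positive and those on 24 are negative. If $c_1=1$, then $c_2=c_4=-1$, which is impossible in the triangle 124. If $c_1=-1$, then $c_2=c_4=1$ and $c_3=-1$, which is (4).

*Suppose that $n\ge5$.* Then (4) holds, so $G$ has just one further vertex $z$. Write $z_i=A_{zi}$. Since $G$ is not tight, $z_1+z_3$ and $z_2+z_4$ do not both vanish. So we may take $z_1=1$ and $z_3\in\{0,1\}$. The degree bound gives $s=0$, and it gives $z_2=z_4=0$ if $t\ne0$.

If $z_3=1$, then (4) for $z123$ and $z143$ gives $z_2=z_4=t=-c_z$. These all vanish, and $G$ is the listed graph $K_{2,3}$.

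So $z_3=0$. Then $t=0$, since otherwise $321z$ is a listed path P(0±0x). If $z_2=z_4=0$, then $G$ is a listed square with a leaf. If $z_2\ne0$, the triangle $z12$ is not neutral, because 0[⟨00⟩, 0] is listed. Hence $c_z=-z_2$ by Lemma 5(a). In the same way, $z_4\ne0$ implies $c_z=-z_4$. If both occur, $z234$ is a positive quadrilateral that violates (4). If just one occurs, $G$ is the house in Table 1. ∎

The three quadrilaterals in a $K_4$ or a $K_{2,3}$ have signs with product $+1$. So $G$ has no four mutually adjacent vertices, and two vertices have at most two common neighbours.

**Lemma 8.** *Suppose that $v$ has degree 4 and that its row is orthogonal to the rows of its neighbours. Then $G$ consists of $v$, its neighbours and one further vertex, which is a leaf.*

*Proof.* The subgraph on $v$ and its neighbours is tight, so there is exactly one further vertex $y$. Rows $v$ and $y$ are not orthogonal, since $G$ is not tight. But they would be if $y$ had two neighbours, since quadrilaterals are negative. ∎

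### 4.4. Graphs: triangles

**Lemma 9.** *$G$ has no triangle.*

*Proof.* We begin with three observations.

(i) *If two triangles share an edge, they have opposite signs and the ends of that edge are neutral.* The signs differ by Lemma 7. By Lemma 5(a), the edge has charges 00 or +−. In the second case the positive triangle has two vertices of charge −, and the fourth vertex is adjacent to only one of them. This is impossible.

(ii) *No vertex has exactly one neighbour on a neutral triangle,* because 0[⟨00⟩, x] is listed.

(iii) *A charged vertex of a triangle has no neighbour outside it.* Take the triangle to be positive, and let $z$ be such a neighbour. By (i), it is adjacent to no other vertex of the triangle. By Lemma 5(a), the four vertices form +[⟨−−⟩, 0], +[⟨−−⟩, −], −[⟨00⟩, 0] or −[⟨00⟩, +]. The first three are listed. In the fourth case Lemma 8 applies at the centre and supplies a leaf. If the leaf is attached to $z$, we obtain −[⟨00⟩, +0] or −[⟨00⟩, +−]. If it is attached to a neutral vertex, then according to its charge we obtain 0[⟨0−⟩, +], B(+−00; 0) or P(+−0−). All of these are listed.

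As $G$ is not a triangle, its positive triangles now have charges 000, 00− or 0−−.

*Step 1: no two triangles share an edge.* Let $uvp$ be positive and $uvq$ negative, with $vq$ the only negative edge. Then $c_p\le0\le c_q$. In the basis $(e_u+e_v)/\sqrt2,\ e_p,\ (e_u-e_v)/\sqrt2,\ e_q$, this subgraph has matrix
$$\begin{pmatrix}1&\sqrt2\\ \sqrt2&c_p\end{pmatrix}\oplus\begin{pmatrix}-1&\sqrt2\\ \sqrt2&c_q\end{pmatrix}.$$
Its eigenvalues lie in $[-2,2]$, so $n\ge5$. If both triangles were neutral, their eigenvectors for $2$ and $-2$ would extend and $G$ would be tight. So we may take $c_p=-1$.

By (ii) and (iii), one of $u,v$ has a fourth neighbour $z$. Say it is $u$, with $uz$ positive. Then $z$ is not adjacent to $v$ or $p$, and $c_z\ne1$ because 0[⟨0−⟩, +] is listed.

- If $c_q=1$, then likewise $z$ is not adjacent to $q$ and $c_z\ne-1$. So $z$ is neutral.
- If $c_q=0$, then $z$ is adjacent to $q$ by (ii). The triangle $uqz$ is positive by (i), and it is not neutral by (ii) applied to $p$. So $c_z=-1$.

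In both cases row $u$ is orthogonal to rows $v,p,q,z$. Lemma 8 gives a leaf, which by (ii) and (iii) is attached to $v$ or $z$. If $c_q=0$, then (ii) excludes $v$ and (iii) excludes $z$. So $c_q=1$. A leaf at $v$ is neutral, just as $z$ is, and gives the listed B(0000; −). A leaf at $z$, together with $z$ and one of the two triangles, gives the listed 0[⟨0−⟩, 00] or 0[⟨0−⟩, 0+].

This proves Step 1. With (ii), it also shows that there is no neutral triangle.

*Step 2: there is no triangle 00−.* Let $uvp$ be one, with positive edges and $c_p=-1$. An outside neighbour of the triangle is adjacent to just one of $u,v$, by an edge that we take to be positive. As before, its charge is 0 or −.

Two outside neighbours of $u$ would give 0[−, −, x] or 0[⟨0−⟩, 0, 0] if they were nonadjacent. They would give 0[⟨0−⟩, ⟨0−⟩] or 0[⟨0−⟩, ⟨−−⟩] if they were adjacent. All of these are listed, so $u$ and $v$ each have at most one outside neighbour. If such a neighbour has charge −, it is a leaf, by Lemma 5(b). Any vertex at distance two from the triangle has charge −, since 0[⟨0−⟩, 00] and 0[⟨0−⟩, 0+] are listed.

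Suppose that $u$ and $v$ have outside neighbours $z$ and $z'$. If these are nonadjacent, both have charge −, since B(0000; −) and B(−000; −) are listed. If they are adjacent, both are neutral and $zz'$ is negative. In either case the subgraph on $p,u,v,z,z'$ is tight, with eigenvectors
$$(2,3,3,1,1)\quad\text{and}\quad(2,-1,-1,1,1).$$
So there is exactly one further vertex $y$, adjacent to $z$ say. Hence $z$ and $z'$ are adjacent, and $c_y=-1$. If $y$ is not adjacent to $z'$, then $z$ is the centre of a spider 0[0, −, 0−], contrary to Lemma 5(c). If it is adjacent to $z'$, the triangle $yzz'$ is positive. Then $yz$ and $yz'$ have opposite signs, both eigenvectors extend, and $G$ is tight.

So there is only one outside neighbour $z$, adjacent to $u$ say. If $z$ is a leaf, then $(\Delta(G),\Delta(-G))$ is $(1,1)$ or $(4,0)$. Otherwise $z$ has another neighbour $y$, and we obtain 0[⟨0−⟩, 0−]. Both determinants of this graph vanish, so it is tight and $n=6$. The path $puzy$ has the eigenvector $(1,-1,1,-1)$ for $-2$, which extends. Hence the sixth vertex is adjacent to both $z$ and $y$. So $G$ is 0[⟨0−⟩, 0[⟨−−⟩]], which is listed.

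*Step 3: there is no triangle 0−−.* Let $rpp'$ be one, with positive edges and $r$ neutral. The vector $e_p-e_{p'}$ shows that $\Delta(-G)=0$. So $G$ has no eigenvalue below $-2$, and Lemma 4(b) applies to $G$.

Start at $r$, and move away from the triangle for as long as the current vertex is neutral and has exactly one further neighbour. Let $w$ be the vertex where this stops, possibly $r$ itself.

If $w$ has no further neighbour, then $\Delta(G)=8(1-c_w)\ge0$. If $w$ is charged and has a further neighbour $y$, then the path $pr\cdots wy$ is P(−0+−) by Lemma 5(b). This gives the listed 0[⟨−−⟩, +−].

So $w$ is neutral and has two further neighbours $a,b$. Make the path $r\cdots w$ and the edges $wa,wb$ positive. If $a,b$ are nonadjacent, they are neutral, by Lemma 5(c) and because 0[⟨−−⟩, +, 0] is listed. If they are adjacent, $wab$ is a positive triangle 0−− or a negative triangle 0++. In all cases $c_a=c_b=-A_{ab}$.

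Let $H$ be the subgraph on $p,p',r,\dots,w,a,b$. The vector $\xi$ that is 1 at $p,p',a,b$ and 2 elsewhere is an eigenvector of $H$ for 2. So there is exactly one further vertex $y$, and its neighbours are among $w,a,b$.

Now $H-p'$ has an eigenvector for $-2$ that is $-1$ at $a,b$ and is $2,-2,2,\dots$ along $w\cdots rp$. It extends, so $2A_{yw}=A_{ya}+A_{yb}$. By Step 1, $y$ is not adjacent to all of $w,a,b$, so both sides vanish. Then $\xi$ extends, contrary to Lemma 4(b). ∎

### 4.5. Graphs: charges and trees

**Lemma 10.** *Every degree in $G$ is at most 3, and every charged vertex is a leaf.*

*Proof.* A vertex of degree 4 and its neighbours form a star. The only such stars that contain no listed graph are 0[0, 0, 0, 0] and, up to negation, +[−, −, −]. Lemma 8 applies to both, and attaching a leaf produces a graph that is listed or contains P(++x). So all degrees are at most 3.

By Lemma 6, some vertex $r$ has three neighbours, and any such vertex is neutral. Suppose that some charged vertex $p$ has two neighbours. Choose $p$ and $r$ as close together as possible, and take $c_p=1$. The interior vertices of a shortest path from $p$ to $r$ are neutral and have two neighbours each. Let $s$ be the neighbour of $p$ on this path, and let $t$ be its other neighbour. Then $c_s=0$, and $c_t\ne1$ by Lemma 5(a).

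If $c_t=0$, then $s$ and $t$ have the same neighbours, since P(0+0x) is listed. They have exactly two, contrary to Lemma 4(d). So $c_t=-1$, and $t$ has at most one neighbour besides $p$.

Suppose that $s\ne r$. By the choice of $p$, the vertex $t$ is adjacent to no vertex of the path except $p$. Continue $tps$ by two more vertices along the path. If this takes us past $r$, use a neighbour of $r$ that is not adjacent to $t$. We obtain P(−+00x), which is listed.

So $s=r$. Let $a,b$ be its other neighbours. Since 0[+, +, x] is listed, neither has charge + and at most one has charge −. Since 0[0, 0, +−] and 0[0, −, +−] are listed, $t$ is adjacent to one of them, say $a$. Then $a$ is neutral by Lemma 5(a). If $b$ is also neutral, we have the charged negative square with a leaf in Table 1. So $c_b=-1$.

Make $ta$ the only negative edge among these five vertices, and put $\xi=e_p+e_r$. Then
$$A\xi=2e_p+e_t+e_r+e_a+e_b,\qquad A^2\xi=4\xi+\sum_z(A_{za}+A_{zb})e_z,$$
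where $z$ runs over the other vertices of $G$. If there are any, then the eigenvector $(1,1,-1,1)$ of the path $tarb$ for $-2$ extends, and so every term of the sum vanishes. Thus $G$ is tight, a contradiction. ∎

*Every double fork in $G$ is neutral.* Indeed, if it had a charged leaf, then Lemma 5(c), applied to the two longest spiders centred at that end, would show it to be the listed 0[+, −, 0[0, 0]].

*$G$ is not a tree.* Otherwise, by Lemma 6, it has two vertices of degree 3. Choose such a pair at the least distance $k$. They determine a double fork, which is tight. The one remaining vertex is attached to a leaf of the fork, and is neutral by Lemma 5(c). So $G$ is 0[0, 00, 0ᵏ[0, 0]]. This is listed for $k\le4$, and contains $T_{1,2,6}$ for $k\ge5$.

### 4.6. Graphs: holes and ladders

We now know that $G$ has a hole, and that all its holes are neutral. Negating if necessary, assume that $G$ has an eigenvalue greater than 2.

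*Every hole is negative.* Let $C$ be a hole with positive edges. It has length $g\ge5$. By Lemma 4(b), there is just one further vertex $z$, and the signs of its edges have nonzero sum.

Suppose that $z$ has two or three neighbours. Then two of its edges have the same sign. Join their ends by the shorter arc of $C$, or by the arc avoiding the third neighbour if there is one. This gives a positive hole that omits at least two vertices, contrary to Lemma 4(b). So $z$ is a leaf, and it is neutral by Lemma 5(c). Then $G$ is listed if $g\le8$, and contains $T_{1,3,4}$ if $g\ge9$.

It follows that *no outside vertex has exactly two neighbours on a hole*. Otherwise there would be three holes whose signs have product $+1$.

*$G$ is bipartite.* Otherwise it has an odd hole. This hole is negative, so it has an eigenvector for $-2$ with entries $\pm1$. Some outside vertex has one or three neighbours on it, so the eigenvector does not extend. Hence $2I+A$ is not positive semidefinite. But then $-G$ has both an eigenvalue greater than 2 and a positive hole, which we have just excluded.

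Let $H$ be a double fork, $T_{2,2,2}$ or $T_{1,3,3}$ in $G$. Say that an outside vertex *closes* $H$ if it has exactly two neighbours in $H$, and they have equal weight. When the edges of $H$ are made positive, the two edges of a closing vertex have opposite signs, since holes are negative. So Lemma 4(b) gives:

> (★) Exactly one vertex lies outside $H$, and it does not close $H$.

*Every hole is a square.* Otherwise let $C=h_0\cdots h_{g-1}$ be a shortest hole with $g\ge6$, and let $z$ be an outside neighbour of $h_0$. If $z$ has three neighbours on $C$, it creates three shorter holes. These are squares, so $g=6$; in this case call $z$ a *hub*. If $z$ has only one neighbour on $C$, it is neutral by Lemma 5(c). Then $g\ge10$ gives $T_{1,3,4}$, and $g=8$ gives $T_{1,3,3}$ closed by $h_4$. So $g=6$ in either case.

A vertex at distance two from $C$ would be neutral by Lemma 5(c), and would give $T_{2,2,2}$ closed by a vertex of $C$. Distinct outside neighbours of $h_i$ and $h_{i+2}$ would give a double fork closed by $h_{i+4}$. So $G$ consists of $C$, $z$ and at most one more vertex $z'$, whose neighbours on $C$ have odd index.

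Make $h_5h_0$ the only negative edge of $C$. Then $\Delta(C)=4$, and $R=(2I-A_C)^{-1}$ has diagonal entries $3/2$ and $R_{0j}=(3-j)/2$. Let $\beta,\beta'$ be the vectors of edges from $z,z'$ to $C$. The Schur complement of $2I-A_C$ in $2I-A$ has entries
$$2-\beta^TR\beta,\qquad 2-\beta'^TR\beta',\qquad -A_{zz'}-\beta^TR\beta'.$$
For a hub, the negative squares give $A_C\beta=0$, so $R\beta=\beta/2$. The diagonal entries are therefore always $1/2$. If $z'$ exists, the off-diagonal entry is 0:

- If $z$ or $z'$ is a hub, both terms vanish.
- If neither is a hub and $z'$ is attached to $h_3$, then $R_{03}=0$. Also $A_{zz'}=0$, since an edge $zz'$ would give three holes whose signs have product $+1$.
- Otherwise, by symmetry, $z'$ is attached to $h_1$. Then $z$ and $z'$ are adjacent, since no double fork omits two vertices. With $zh_0$ and $z'h_1$ positive, we have $A_{zz'}=-1=-R_{01}$.

Thus $\Delta(G)>0$, a contradiction.

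*$G$ is a ladder with neutral tails.* Take a subgraph $L_k$ with $k\ge2$ as large as possible. Only its corners can have outside neighbours, and each has at most one.

No outside vertex is adjacent to two corners. For $k=2$ this would give three common neighbours. For $k\ge3$ it would give a hole of length at least 6, because two corners of the same colour are joined in $L_k$ by a chordless path with at least four edges. Nor are two corners joined by a longer outside path. A shortest such path would lie on a hole, hence on a square, and would lengthen the ladder. So the corners carry separate branches.

Let $r$ be a corner, lying in the square $raob$. The branch at $r$ is a path, since otherwise its nearest vertex of degree 3 would form with $r$ a double fork closed by $o$. Suppose that this path ends in a charge. Then Lemma 5(c), applied at $r$, shows that $a$ and $b$ have no neighbours except $r$ and $o$. This contradicts Lemma 4(d).

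*The case $k=2$.* By (2),
$$\Delta(Q(a,b,c,d))=abcd-(a+c)(b+d)+4,$$
and for $G$ this must be negative. A tail between two nonempty tails has at most one vertex, since otherwise there is a $T_{2,2,2}$ closed by the opposite corner.

- With four nonempty tails, $G=Q(1,1,1,1)$ and $\Delta(G)=1$.
- With three, $G=Q(a,1,c,0)$, where $1\le a\le c$ and $a+c\ge5$. This contains the listed $Q(1,1,4,0)$ if $a=1$, and $T_{1,3,4}$ if $a\ge2$.
- With fewer, $G=Q(a,b,0,0)$, where $ab\ge5$. This contains the listed $Q(1,5,0,0)$ or $Q(2,3,0,0)$.

*The case $k\ge3$.* Suppose that $u_i$ and $u_{i+2}$ both have degree 3. They determine a double fork through $u_{i+1}$. The signed sum of the weights adjacent to $v_{i+1}$ is $2-1-1=0$, contrary to Lemma 4(b). The same applies to the other rail. Hence either $G=L_4$, or $k=3$ and each rail has at most one tail. The first is impossible, because $\Delta(L_4)=\det(3I-P^2)=1$.

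We have $\Delta(L_3)=3$. The inverse of $2I-A$ for $L_3$ has entry $4/3$ at each corner, $2/3$ at $(u_1,v_1)$ and $1/3$ at $(u_1,v_3)$. So tails with $a\ge b\ge0$ vertices give
$$\Delta(G)=\begin{cases}3-a-b-ab&\text{if they are at the same end,}\\ 3-a-b&\text{if they are at opposite ends.}\end{cases}$$
In the first case, with $b\ge1$, we need $a\ge2$. Then there is a $T_{2,2,2}$ omitting at least two vertices, contrary to (★). In the second case, which includes $b=0$, we need $a+b\ge4$. If $a\ge3$, there is a $T_{1,3,3}$ omitting at least two vertices. So $a=b=2$, and $G$ is listed.

This final contradiction shows that every minimal noncyclotomic graph is listed.

### 4.7. The listed graphs are minimal and inequivalent

A listed graph is noncyclotomic, so it contains a minimal noncyclotomic graph, which we now know to be listed. It is therefore enough to see that no listed graph properly contains another. Deleting a vertex from an entry of Table 1 leaves only components of the following kinds, and none of these contains a listed graph:

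- the triangles, paths and spiders permitted by Lemma 5, neutral cycles and neutral double forks;
- K(−−−−), +[−, −, −], 0[0, 0, 0, 0] and the negative square with charges +−00;
- −[⟨00⟩, +], 0[⟨0−⟩, 0], 0[⟨0−⟩, −], 0[⟨0−⟩, 0−], 0[⟨−−⟩, x] and 0[⟨−−⟩, 0x];
- $Q(a,0,c,0)$, $Q(a,b,0,0)$ with $ab\le4$, $Q(1,1,c,0)$ with $c\le3$, and the last entry of the table with a shortened tail.

Six entries have a negative quadrilateral, and their underlying graphs are distinct. All the other entries have only positive edges. An equivalence between two of these is an isomorphism that preserves the charges or, for bipartite graphs only, negates them all. No two entries are related in this way. This completes the proof of Theorem 1. ∎

## 5. The minimal noncyclotomic matrices

### 5.1. The infinite families

$$(a),\quad a\ge3;\qquad\qquad\begin{pmatrix}2&a\\a&c\end{pmatrix},\quad a\ge1,\ |c|\le2;$$

$$\begin{pmatrix}1&a\\a&c\end{pmatrix},\quad a\ge2,\ |c|\le1;\qquad\qquad\begin{pmatrix}0&a\\a&0\end{pmatrix},\quad a\ge3.$$

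### 5.2. The sporadic examples

Eight are the matrices (3) with $(a,b,c)$ equal to
$$(2,2,0),\ (2,1,0),\ (2,0,0),\ (1,1,1),\ (1,1,0),\ (1,1,-1),\ (1,0,1),\ (1,0,0).$$

The other 117 are the graphs in Table 1. The letter x runs through +, 0, − in that order. The last column gives $-\Delta(G)$, and a single value applies to its whole row. The value marked † is $-\Delta(-G)$.

**Table 1.** The minimal noncyclotomic graphs.

| Graphs | Names in [7] | $-\Delta$ |
|---|---|---|
| P(++x) | 3f, 3g, 3h | 1 |
| P(0+0x), P(−+0+) | 4F, 4H, 4I, 4G | 1 |
| P(−+00x), P(0−+00) | 5H, 5L, 5N, 5M | 1 |
| P(0+−+0), P(0+−+−), P(+−+00), P(+−+0−) | 5G, 5J, 5I, 5K | 1 |
| P(+−+−+−), P(0+−0+−), P(−0+−0+) | 6n, 6o, 6p | 1 |
| C(+000), C(+0+0), C(+0−0), C(+−+0) | 4y, 4w, 4u, 4x | 4 |
| C(+−00), C(+−+−) | 4v, 4t | 3 |
| C(+−000), C(+−+−0), C(+−+00), C(+−+−+−), C(+−0+−0) | 5A, 5B, 5z, 6a, 6b | 4 |
| K(++x), K(+00), K(+0−) | 3a, 3b, 3c, 3d, 3e | 4, 4, 4, 3, 2 |
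| K(0000), K(000−), K(00−−), K(0−−−), K(+−−−) | 4a, 4c, 4e, 4f, 4d | 27, 27, 24, 16, 32 |
| K(−−−−−) | 5y | 256 |
| D(00; 00), D(00; 0−), D(00; −−) | 4B, 4C, 4z | 12, 12, 9 |
| D(0−; 00), D(−−; ++), D(−−; +0) | 4E, 4A, 4D | 8 |
| The neutral $K_{2,3}$ with positive edges | 5a | 16 |
| The house: C(0000) with a vertex of charge − joined positively to two adjacent corners | 5C | 16 |
| C(0000) with a leaf of charge + | 5D | 4 |
| C(0ᵏ) with a neutral leaf, $4\le k\le8$ | 5E, 6d, 7a, 8a, 9a | $k$ |
| 0[⟨00⟩, x] | 4h, 4j, 4m | 3 |
| +[⟨−−⟩, 0], +[⟨−−⟩, −] | 4g, 4i | 8 |
| −[⟨00⟩, 0], −[⟨00⟩, +0], −[⟨00⟩, +−] | 4l, 5r, 5q | 1†, 3, 3 |
| 0[⟨0−⟩, +], 0[⟨0−⟩, 0+], 0[⟨0−⟩, 00], 0[⟨0−⟩, 0, 0] | 4k, 5t, 5u, 5h | 2, 2, 1, 8 |
| 0[⟨0−⟩, ⟨0−⟩], 0[⟨0−⟩, ⟨−−⟩], 0[⟨0−⟩, 0[⟨−−⟩]] | 5e, 5f, 6f | 20, 16, 16 |
| 0[⟨−−⟩, +, 0], 0[⟨−−⟩, +−] | 5g, 5s | 8 |
| B(+−00; 0), B(0000; −), B(−000; −) | 5v, 5w, 5x | 3, 5, 4 |
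| +[0, 0, 0], +[0, 0, −], +[0, −, −] | 4n, 4p, 4r | 4, 4, 3 |
| +[−, −, −, −], +[−, −, −+], +[−, −, −0] | 5b, 5i, 5j | 27, 3, 3 |
| 0[+, 0, 0, 0], 0[+, −, 0, 0], 0[0, 0, 0, 0+], 0[0, 0, 0, 00] | 5d, 5c, 6g, 6h | 4 |
| 0[0, 0, 0, 0, 0] | 6c | 16 |
| 0[0, 0, +−], 0[0, −, +−], 0[+, −, 0[0, 0]] | 5k, 5m, 6e | 4 |
| 0[+, +, x] | 4o, 4q, 4s | 1 |
| 0[+, 0, 0+], 0[+, 0, 0−], 0[0, 0+, 0+], 0[0, 0+, 0−] | 5l, 5p, 6k, 6l | 1 |
| 0[+, −, 0+], 0[+, −, 00+], 0[+, −, 000] | 5n, 6i, 6j | 1 |
| 0[0, 00, 0ᵏ+], $0\le k\le5$ | 5o, 6m, 7c, 8d, 9e, 10c | 1 |
| $T_{2,2,3}$, $T_{1,3,4}$, $T_{1,2,6}$ | 8b, 9d, 10f | 3, 2, 1 |
| 0[0, 00, 0ᵏ[0, 0]], $1\le k\le4$ | 7b, 8c, 9b, 10a | 4 |
| K(0000) with one edge made negative | 4b | 3 |
| The negative square with charges +−00, with a neutral leaf on the neutral neighbour of + | 5F | 1 |
| $Q(2,3,0,0)$, $Q(1,1,4,0)$, $Q(1,5,0,0)$ | 9c, 10d, 10e | 2, 1, 1 |
| $L_3$ with neutral two-vertex tails at $u_1$ and $v_3$ | 10b | 1 |
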